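\documentclass[10pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{T}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\vol}{{\rm vol}}

\begin{document}

\title{A short proof of the moment bound\\ for rearrangements of Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{abstract}
Lachi\`eze-Rey and Davydov derive the almost sure convergence of rearranged Gaussian fields from a fourth moment bound for the characteristic function of the gradient distribution. We prove this bound from first principles, by rotating the field into an independent copy and differentiating once.

The proof gives an explicit constant and works for every moment. As a result, their square summability condition can be replaced by a logarithmic rate.

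\paragraph{keywords}
Gaussian fields, convex rearrangement, moment inequalities, random measures

\paragraph{MSC} 60G60, 60G15, 60E15, 60F15

\section*{Introduction and notation}

Throughout, $K_d=[0,1]^d$, $\vol$ is Lebesgue measure, $\|\cdot\|$ is the Euclidean norm, and $\mathbf e_1,\dots,\mathbf e_d$ is the canonical basis of $\R^d$. For a complex random variable $Z$, put $\|Z\|_{L^p}=(\E|Z|^p)^{1/p}$. The letter $N$ stands for a standard normal variable, and $m_p=\|N\|_{L^p}$. Thus $m_4^4=3$, and $m_p\le\sqrt p$ for even $p$. We write $\Rightarrow$ for weak convergence.

\paragraph{Preliminary example}
Interpolate a Brownian motion linearly between the points $k/n$ of $[0,1]$, and divide by $\sqrt n$. The slopes $\xi_1,\dots,\xi_n$ are independent standard normal variables. Sorting them produces a convex polygonal line, the \emph{convex rearrangement}, whose almost sure limit was studied by Davydov and Vershik \cite{DV}. This line depends only on the empirical law of the slopes, which has characteristic function
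\[
\varphi_n(h)=\frac1n\sum_{k=1}^n e^{\imath h\xi_k}.
\]
For $h\ne0$ the variance $(1-e^{-h^2})/n$ of $\varphi_n(h)$ is not summable. The fourth central moment is of order $n^{-2}$, and this gives almost sure convergence.

\medskip

Lachi\`eze-Rey and Davydov \cite{LD} extend this scheme to a centered Gaussian field on $K_d$, interpolated on a simplicial grid. The slopes become dependent Gaussian vectors, one for each simplex. Their main theorem \cite[Theorem 2.3]{LD} is the inequality
\begin{equation}
\label{eq:LD}
\E|\varphi_n(h)-\E\varphi_n(h)|^4\le C\Delta_n^2,
\end{equation}
where $\Delta_n$, defined in (\ref{eq:Delta}) below, is the mean absolute covariance of the normalized increments along the edges. Their argument, the only one we know of in the literature, expands the fourth power over quadruples of simplices and follows the cancellations in a Taylor expansion.

We avoid the expansion altogether. Along a circular arc from the field to an independent copy, the velocity is independent of the position. The derivative of $\varphi_n(h)$ is therefore conditionally Gaussian, and all its moments are controlled by its variance, a sum over \emph{pairs} of simplices.

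The rotation is the classical device of Maurey and Pisier \cite{P}, see also \cite{BV}. Lemma \ref{lm:rot} below is a special case of their inequality, and we prove it in full. The closest work on rearrangements is that of Davydov and Thilly \cite{DT}, who applied Gaussian concentration to one-parameter processes with stationary increments. For such processes, Marcus and Rosen \cite[Lemma 2.1]{MR} control the fluctuations of the $L^p$ norm of the increments by the mean absolute covariance, using the Borell--Sudakov--Tsirelson theorem. Logarithmic conditions like ours appear there and in \cite{Vi}. What we add is the observation that the rotation alone proves (\ref{eq:LD}), together with a complete treatment of the boundary of the cube.

Section \ref{sec:res} gives the setting and the statements. Section \ref{sec:ex} treats the fractional Brownian field and the Brownian sheet, and Section \ref{sec:disc} compares the two proofs. The proof of the main theorem is in Section \ref{sec:main}, and uses only the definitions of Section \ref{sec:approx}.

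\section{Asymptotic rearrangement of Gaussian fields}
\label{sec:res}

\subsection{Simplicial approximations}
\label{sec:approx}

We use the construction of \cite{LD}. A \emph{germ} is a finite set $\Tr$ of simplices whose translates by a lattice $\Gamma$ triangulate $\R^d$. (That the tiles meet face to face is used only in Theorem \ref{th:bdry}(ii) and in (\ref{eq:lower}).) Let $C_\Tr$ be the largest length of an edge. The simplices $n^{-1}(\gamma+T)$, $\gamma\in\Gamma$, $T\in\Tr$, that lie in $K_d$ are called \emph{whole}. The other pieces $n^{-1}(\gamma+T)\cap K_d$ of positive volume are divided into finitely many \emph{boundary} simplices. The two kinds together form $\Tr_n$. All of them have diameter at most $C_\Tr/n$, and the boundary simplices have total volume at most $2dC_\Tr/n$.

Let $X$ be a centered Gaussian field on $K_d$ with covariance $\sigma$, and let $b_n>0$. On each $S\in\Tr_n$, let $X_n$ be the affine function equal to $X$ at the vertices of $S$, and let $Y_n(S)$ be the value of $b_n^{-1}\nabla X_n$. The gradient distribution and its characteristic function are
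\[
\mu_n=\sum_{S\in\Tr_n}\vol(S)\,\delta_{Y_n(S)},\qquad
\varphi_n(h)=\sum_{S\in\Tr_n}\vol(S)\,e^{\imath\langle h,Y_n(S)\rangle}.
\]

Write the vertices of $S$ as $z_S$ and $z_S+n^{-1}\bu_i^S$, $1\le i\le d$. We label all whole copies of a given $T\in\Tr$ alike, so that they share one basis $\bu^T$. Since
\[
\langle Y_n(S),\bu_i^S\rangle=(n/b_n)\big(X(z_S+n^{-1}\bu_i^S)-X(z_S)\big),
\]
we have
\begin{equation}
\label{eq:cov}
\E\langle Y_n(S),\bu_i^S\rangle\langle Y_n(S'),\bu_j^{S'}\rangle
=(n/b_n)^2\,\sigma^{(2)}_{z_S,z_{S'}}(n^{-1}\bu_i^S,n^{-1}\bu_j^{S'}),
\end{equation}
where
\[
\sigma^{(2)}_{z,\zeta}(u,v)=\sigma(z+u,\zeta+v)-\sigma(z+u,\zeta)-\sigma(z,\zeta+v)+\sigma(z,\zeta).
\]
Let $\rho_n(S,S')$ be the largest absolute value of (\ref{eq:cov}) over $i,j$, and put
\begin{equation}
\label{eq:Delta}
\Delta_n=\sum_{S,S'\in\Tr_n}\vol(S)\vol(S')\,\rho_n(S,S').
\end{equation}
In \cite{LD} the range of the edges is left implicit. Taking the maximum or the sum over all pairs of edges only increases $\Delta_n$, so our bounds cover both readings.

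Finally, let $A(S)$ be the least constant such that
\[
\sum_i|a_i|\le A(S)\,\Big\|\sum_i a_i\bu_i^S\Big\|\qquad\text{for all }a\in\R^d.
\]
It equals $\sqrt d$ for an orthonormal basis. Let $A_n$ be its maximum over $\Tr_n$, and $A_\Tr$ its maximum over the finitely many bases $\bu^T$.

\subsection{The moment bound}

Here is the main theorem.

\begin{T}
\label{th:main}
For all $n\ge1$, $h\in\R^d$ and $p\ge2$,
\[
\|\varphi_n(h)-\E\varphi_n(h)\|_{L^p}\le\frac\pi2\,m_pA_n\|h\|\sqrt{\Delta_n}.
\]
In particular, (\ref{eq:LD}) holds with $C=19A_n^4\|h\|^4$.
\end{T}

See Section \ref{sec:main} for the proof. The constant depends only on $h$ and on the bases $\bu^S$. It is bounded in $n$ if no simplex is cut by the boundary, as for the usual triangulations of the cubic grid, and more generally if the bases of the boundary simplices do not degenerate.

In \cite{LD} the boundary pieces are divided arbitrarily and regarded as negligible. The next statement, proved in Section \ref{sec:bdry}, covers that generality.

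\begin{T}
\label{th:bdry}
Let the boundary pieces be divided in any way, and let $h\in\R^d$.
\begin{itemize}
\item[(i)] For all $n\ge1$ and $p\ge2$,
\[
\|\varphi_n(h)-\E\varphi_n(h)\|_{L^p}\le\frac\pi2\,m_pA_\Tr\|h\|\sqrt{\Delta_n}+\frac{4dC_\Tr}{n}.
\]
\item[(ii)] If $\sigma$ is continuous and $b_n=O(n)$, then (\ref{eq:LD}) holds with $C$ independent of $n$.
\end{itemize}
\end{T}

The condition $b_n=O(n)$ excludes only a trivial limit. Indeed, if $\sigma$ is bounded, then $\E\|Y_n(S)\|^2=O(n^2/b_n^2)$ on whole simplices, so for unbounded $b_n/n$ the only possible limit of $\mu_n$ is $\delta_0$.

With no proviso at all, $C$ cannot be taken independent of $n$. Let $d=1$, $\Tr=\{[\frac12,\frac32]\}$ and $\Gamma=\mathbb Z$, and for $n\ge3$ divide the piece $[0,\frac1{2n}]$ at the point $n^{-2}$. Take $X(z)=N\mathbf 1_{\{z=0\}}$ and $b_n=n^2$. Then $\varphi_n(h)=1-n^{-2}+n^{-2}e^{-\imath hN}$. For $h\neq0$ the left side of (\ref{eq:LD}) is a positive multiple of $n^{-8}$, whereas $\Delta_n^2=n^{-12}$.

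\subsection{Almost sure convergence}

As in \cite[Theorem 2.2]{LD}, the limit is identified under the hypothesis that, for all $u,v\in\R^d$,
\begin{equation}
\label{eq:diag}
(n/b_n)^2\sigma^{(2)}_{z,z}(n^{-1}u,n^{-1}v)\to\sigma^{\rm diag}_z(u,v),
\end{equation}
uniformly over those $z$ for which the left side is defined, with a limit continuous in $z\in K_d$. Let $\mu^{z,T}$ be the law of a centered Gaussian vector $Y$ with $\E\langle Y,\bu_i^T\rangle\langle Y,\bu_j^T\rangle=\sigma_z^{\rm diag}(\bu_i^T,\bu_j^T)$, and put
\[
\mu=\sum_{T\in\Tr}\kappa_T\int_{K_d}\mu^{z,T}dz,\qquad
\kappa_T=\frac{\vol(T)}{\sum_{T'\in\Tr}\vol(T')}.
\]

\begin{T}
\label{th:cvg}
Assume (\ref{eq:diag}). If $\sum_n\Delta_n^q<\infty$ for some $q\ge1$, or if $\Delta_n\log n\to0$, then $\mu_n\Rightarrow\mu$ almost surely.
\end{T}

\begin{proof}
Fix $h$ and put $Z_n=\varphi_n(h)-\E\varphi_n(h)$. In the first case, Theorem \ref{th:bdry}(i) gives $\sum_n\E|Z_n|^{2q}<\infty$. In the second, it gives $\|Z_n\|_{L^{p_n}}\to0$ for $p_n=2\lceil\log n\rceil$. By Markov's inequality, $\mathbb P(|Z_n|>\varepsilon)\le e^{-p_n}\le n^{-2}$ for each $\varepsilon>0$ and large $n$. In both cases $Z_n\to0$ almost surely.

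Let $\varphi^{z,T}$ and $\varphi$ be the characteristic functions of $\mu^{z,T}$ and $\mu$. By (\ref{eq:cov}) and (\ref{eq:diag}),
\[
\E\varphi_n(h)=\sum_{T\in\Tr}\ \sum_{S\text{ whole copy of }T}\vol(S)\,\varphi^{z_S,T}(h)+o(1).
\]
In the inner sum, $\vol(S)$ is $\kappa_T$ times the volume of a cell of $n^{-1}\Gamma$. Convergence of Riemann sums gives $\E\varphi_n(h)\to\varphi(h)$.

By Fubini's theorem, almost surely $\varphi_n\to\varphi$ almost everywhere. Fourier inversion and dominated convergence then give $\int g\,d\mu_n\to\int g\,d\mu$ for all smooth compactly supported $g$. Since these are probability measures, $\mu_n\Rightarrow\mu$.
\end{proof}

The criterion of \cite{LD} is the case $q=2$. The passage to rearrangements is deterministic, and we only recall it. The convex rearrangement of $b_n^{-1}X_n$ is, up to an additive constant, the convex function on $K_d$ whose gradient carries Lebesgue measure to $\mu_n$; see \cite{Bre}. Normalize these functions to vanish at a fixed interior point. By \cite[Theorem 1.2]{LD}, if $\mu_n\Rightarrow\mu$, they converge to the corresponding function for $\mu$, uniformly on compact subsets of the interior. No proof in this note uses that result.

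\section{Examples}
\label{sec:ex}

Since any polynomial decay of $\Delta_n$ is enough, rough estimates give the two limit theorems of \cite[Section 3]{LD}. The germ and the boundary simplices are arbitrary.

\subsection{Fractional Brownian field}

Let $0<\alpha<2$ and $\sigma(z,\zeta)=\|z\|^\alpha+\|\zeta\|^\alpha-\|z-\zeta\|^\alpha$.

\begin{T}
For $b_n=n^{1-\alpha/2}$, we have $\mu_n\Rightarrow\mu$ almost surely, with
\[
\sigma_z^{\rm diag}(u,v)=\|u\|^\alpha+\|v\|^\alpha-\|u-v\|^\alpha.
\]
\end{T}

\begin{proof}
The two sides of (\ref{eq:diag}) are equal, and $\rho_n\le2C_\Tr^\alpha$ by the Cauchy--Schwarz inequality. Hence the pairs $S,S'$ at distance less than $n^{-1/2}$ contribute $O(n^{-d/2})$ to $\Delta_n$. For the other pairs, use
\[
\sigma^{(2)}_{z,\zeta}(u,v)=\int_0^1\!\!\int_0^1\langle u,H(z+su-\zeta-tv)v\rangle\,ds\,dt,
\]
where $H(x)=O(\|x\|^{\alpha-2})$ is the Hessian of $\|x\|^\alpha$. It gives $\rho_n(S,S')=O(n^{\alpha-2}n^{1-\alpha/2})$. Thus $\Delta_n=O(n^{-d/2}+n^{\alpha/2-1})$, and Theorem \ref{th:cvg} applies.
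\end{proof}

\subsection{Brownian sheet}

Let $\sigma(z,\zeta)=\Pi(z\wedge\zeta)$, where $\Pi(z)=z_1\cdots z_d$ and $\wedge$ is the coordinatewise minimum.

\begin{T}
For $b_n=\sqrt n$, we have $\mu_n\Rightarrow\mu$ almost surely, with
\[
\sigma_z^{\rm diag}(u,v)=\langle\nabla\Pi(z),\,u\wedge v-u\wedge0-v\wedge0\rangle.
\]
\end{T}

\begin{proof}
A first order expansion of $\Pi$ gives (\ref{eq:diag}). Since $\E(X(z)-X(\zeta))^2\le\sum_i|z_i-\zeta_i|$, we have $\rho_n\le\sqrt d\,C_\Tr$. Hence the pairs $S,S'$ whose projections on some axis meet contribute $O(1/n)$ to $\Delta_n$. For any other pair there is a set $I$ such that $\sigma(z,\zeta)=\prod_{i\in I}z_i\prod_{i\notin I}\zeta_i$ on $S\times S'$. Then $\sigma^{(2)}$ is a product of two increments, each at most $\sqrt d\,C_\Tr/n$ in absolute value, so $\rho_n(S,S')\le dC_\Tr^2/n$. Thus $\Delta_n=O(1/n)$, and Theorem \ref{th:cvg} applies.
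\end{proof}

\section{Discussion}
\label{sec:disc}

The argument of \cite[Section 5.2]{LD} writes sixteen terms for each quadruple of simplices and expands each to second order. It then cancels the terms of orders zero and one, and bounds the remainders separately. In the arXiv version this last step needs a further cancellation. The remainders include
\[
\sum_{S,S'}\vol(S)\vol(S')\big(\E\langle h,Y_n(S)\rangle\langle h,Y_n(S')\rangle\big)^2,
\]
which equals $h^4/n$ in the preliminary example, while $\Delta_n^2=n^{-2}$. The proof below has no remainder to estimate.

The higher moments are also useful for the examples of \cite{LD}. For the fractional Brownian field, (\ref{eq:lower}) gives $\Delta_n\ge cn^{\alpha-2}$ for some $c>0$ and large $n$. So the right side of (\ref{eq:LD}) is not summable when $\alpha\ge3/2$, and (\ref{eq:LD}) alone does not reach these values of $\alpha$.

The power of $\Delta_n$ in Theorem \ref{th:main} is optimal for every $p$. In the preliminary example $\Delta_n=1/n$, and the $L^2$ norm already equals $\sqrt{(1-e^{-h^2})\Delta_n}$.

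\section{Proofs}

\subsection{Proof of Theorem \ref{th:main}}
\label{sec:main}

\begin{Lm}
\label{lm:rot}
Let $\xi=(\xi_j)$ be a centered Gaussian vector, possibly degenerate, and let $w_j\ge0$. Put
\[
F=\sum_jw_je^{\imath\xi_j},\qquad V=\sum_{j,k}w_jw_k|\E\xi_j\xi_k|.
\]
Then $\|F-\E F\|_{L^p}\le\frac\pi2m_p\sqrt V$ for every $p\ge2$.
\end{Lm}

\begin{proof}
Let $\eta$ be an independent copy of $\xi$, and set
\[
\xi(t)=\xi\cos t+\eta\sin t,\qquad F(t)=\sum_jw_je^{\imath\xi_j(t)}.
\]
For fixed $t$, the vector $\xi'(t)=-\xi\sin t+\eta\cos t$ has the law of $\xi$. It is jointly Gaussian with $\xi(t)$ and uncorrelated with it, hence independent of it. So, given $\xi(t)$, the real and imaginary parts $U_1,U_2$ of
\[
F'(t)=\imath\sum_jw_je^{\imath\xi_j(t)}\xi_j'(t)
\]
are centered Gaussian variables, and their variances add up to
\[
\sum_{j,k}w_jw_k\,e^{\imath(\xi_j(t)-\xi_k(t))}\,\E\xi_j\xi_k\le V.
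\]
Under this conditional law, $\|U_1^2+U_2^2\|_{L^{p/2}}\le\|U_1\|_{L^p}^2+\|U_2\|_{L^p}^2\le m_p^2V$. Averaging over $\xi(t)$ gives $\|F'(t)\|_{L^p}\le m_p\sqrt V$. Since $F-\E F=\E[F(0)-F(\pi/2)\mid\xi]$, the inequalities of Jensen and Minkowski yield
\[
\|F-\E F\|_{L^p}\le\|F(0)-F(\pi/2)\|_{L^p}\le\int_0^{\pi/2}\|F'(t)\|_{L^p}\,dt\le\frac\pi2m_p\sqrt V.\qedhere
\]
\end{proof}

Take $\xi_S=\langle h,Y_n(S)\rangle$ and $w_S=\vol(S)$ for $S\in\Tr_n$, so that $F=\varphi_n(h)$. Expanding $h$ in the bases $\bu^S$ and $\bu^{S'}$ and using (\ref{eq:cov}), we get
\begin{equation}
\label{eq:pair}
|\E\langle h,Y_n(S)\rangle\langle h,Y_n(S')\rangle|\le A(S)A(S')\|h\|^2\rho_n(S,S').
\end{equation}
Hence $V\le A_n^2\|h\|^2\Delta_n$, and the lemma gives the theorem. For $p=4$ the numerical factor is $3(\pi/2)^4<19$.\qed

\subsection{Proof of Theorem \ref{th:bdry}}
\label{sec:bdry}

(i) Apply Lemma \ref{lm:rot} and (\ref{eq:pair}) to the whole simplices only. The boundary simplices change each of $\varphi_n(h)$ and $\E\varphi_n(h)$ by at most $2dC_\Tr/n$.

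\medskip

(ii) Regard $X$ as a continuous map from $K_d$ to $L^2(\mathbb P)$. If it is constant, the left side of (\ref{eq:LD}) vanishes. Otherwise one of its partial derivatives is non-zero in the sense of distributions. That is, there are an index $k$ and a smooth function $\psi$, with $|\psi|\le1$ and compact support in the interior of $K_d$, such that $W=\int X\,\partial_k\psi\neq0$ in $L^2(\mathbb P)$.

By uniform continuity, $W_n=\int X_n\,\partial_k\psi$ tends to $W$ in $L^2(\mathbb P)$. For large $n$, a neighbourhood of the support of $\psi$ is covered by whole simplices, and $X_n$ is continuous and piecewise affine there. Integration by parts gives
\[
W_n=-b_n\sum_{S\text{ whole}}\Big(\int_S\psi\Big)\langle\mathbf e_k,Y_n(S)\rangle,
\]
so $\E W_n^2\le b_n^2A_\Tr^2\Delta_n$ by (\ref{eq:pair}). Thus every non-constant field with continuous covariance satisfies
\begin{equation}
\label{eq:lower}
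\liminf_{n\to\infty}b_n^2\Delta_n>0.
\end{equation}
If $b_n=O(n)$, it follows that $1/n=O(\sqrt{\Delta_n})$, and (i) with $p=4$ gives (\ref{eq:LD}) for large $n$. Theorem \ref{th:main} covers the finitely many remaining values.\qed

\end{document}
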